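# On the Lipschitz constant of Brenier maps from non-log-concave sources: a branching approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Brenier map from a measure $e^{-V}$ with $D^2V\le\Lambda$ to a measure $e^{-W}$ with $D^2W\ge-\rho$ on a convex body of diameter $D$. Gwóźdź recently bounded its Lipschitz constant independently of the dimension. The optimal exponential rate in $\rho D^2$ was left open between $1/8$ and $1/4$, the value $1/8$ being correct on the line and for log-concave sources. We prove that the rate is $1/4$ in every dimension $d\ge3$. We also show that, for log-concave targets, the bound $\sqrt\Lambda D/\sqrt{2\pi}$, which is sharp on the line and for isotropic Gaussian sources, fails in every dimension $d\ge3$. Both results follow from a *branching principle*: a Brenier potential in $\mathbb R^3$ can reproduce, along a line, the pointwise maximum of a family of one-dimensional parabolic Monge–Ampère evolutions of the dual potential.

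## 1. Introduction

Lipschitz transport maps carry concentration, isoperimetric and spectral inequalities from one measure to another. The basic example is Caffarelli's theorem [3], by which the Brenier map [2] from $e^{-V}$ to $e^{-W}$ is $\sqrt{\Lambda/\kappa}$-Lipschitz whenever $D^2V\le\Lambda$ and $D^2W\ge\kappa>0$. It asks for no convexity of $V$, and its constant is attained on the line. We ask whether the line remains the worst case when the convexity of $W$ is replaced by boundedness of the target.

Consider probability measures on $\mathbb R^d$ of the form
$$
\mu\propto e^{-V}dx,\quad \tfrac\Lambda2|x|^2-V\ \text{convex};\qquad \nu\propto e^{-W}1_{K}\,dy,\quad W+\tfrac\rho2|y|^2\ \text{convex}. \tag{1.1}
$$
Here $V$ is finite, $\mu$ has a second moment, $\rho\ge0$, and $K$ is a convex body of diameter $D$ in whose interior $W$ is finite. With $T=\nabla\Phi$ the Brenier map, put
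$$
\mathcal L_d(r)=\sup\Big\{\frac{\operatorname{Lip}(T)}{\sqrt\Lambda\,D}:\ (1.1)\text{ holds and }\rho D^2\le r\Big\}. \tag{1.2}
$$
Kolesnikov [12] asked whether the ratio in (1.2) is bounded in $d$ for a Gaussian source and a uniform target.

Dimension-free estimates have been obtained mainly in three ways. The *heat flow method* of Kim and Milman [10] was applied to bounded targets by Mikulincer and Shenfeld [14], but it produces a different map. The *entropic method* [5, 6] recovers Caffarelli's theorem without regularity theory. The *maximum principle* was used by Gwóźdź [8] to answer Kolesnikov's question. By Theorems 1.1 and 1.3 of [8], for all $d$,
$$
\mathcal L_d(0)<0.463,\qquad \mathcal L_d(r)\le e^{3/4}r^{1/4}e^{r/4}\quad(r\ge1). \tag{1.3}
$$
The same paper does better in special cases (Theorems 1.4–1.6 there). If $d=1$, or if $\mu=N(0,\Lambda^{-1}\mathrm{Id})$, the best constant is
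$$
\mathcal B(r)=\frac1{\sqrt{2\pi}}\int_{-1/2}^{1/2}e^{rt^2/2}dt, \tag{1.4}
$$
whose exponential rate is $1/8$. The rate is also $1/8$ if $V$ is convex. For the full class (1.1), Section 1.4 of [8] leaves the rate open between $1/8$ and $1/4$. It also leaves open whether, for $\rho=0$, the directional form of the estimate holds with constant $\mathcal B(0)=1/\sqrt{2\pi}$.

These cases suggest that the exponent in (1.3) reflects a loss in its proof. Our aim is to show that it does not. For every $d\ge3$ we prove
$$
\lim_{r\to\infty}\frac{\log\mathcal L_d(r)}r=\frac14,\qquad \mathcal L_d(0)>\frac1{\sqrt{2\pi}}. \tag{1.5}
$$

The plan is to give the three coordinates different roles. The first carries a convex function of one variable, which we call a *profile*. The third serves as time, so that the Monge–Ampère equation becomes a parabolic equation for the profile. The second labels a family of evolutions, which run independently and are then merged into their pointwise maximum. Repeating this on short time intervals adds to the equation a term that is unavailable on the line. It then suffices to find an explicit path that dominates the enlarged equation.

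Several ingredients are borrowed. The partial Legendre transform is classical, and the parabolic equation is that of parabolic optimal transport [1, 11]. Our profiles satisfy Guillemin's boundary condition [7]. Trading time for a space variable is in the spirit of elliptic regularization [9]. Separating the scales of the coordinates of a Brenier map is related to [4], and iterated maxima of short evolutions go back to Nisio [15].

Section 2 defines reachable profiles and shows that they bound $\mathcal L_d$ from below. Section 3 explains informally where the rate $1/4$ comes from, and Section 4 proves the branching principle. Sections 5 and 6 treat large $\rho$ and $\rho=0$. Section 7 collects the conclusions, and a technical lemma is proved in the Appendix.

## 2. Reachable profiles

The following notation is used throughout.

**Assumption 2.1.** The constants $\Lambda>0$, $\rho\ge0$ and $L>0$ satisfy $\Lambda L^2\ge4$. We write $I=[-1,1]$ and let $\psi$ be a primitive of $L\operatorname{artanh}y$, so that $\psi''=L/(1-y^2)$.

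A *profile* is a function $G$ on $(-1,1)$ with $G''>0$ and $G-\psi\in C^\infty(I)$. Smoothness and convergence of families of profiles refer to $G-\psi$ on $I$. The function $n=1/G''$ is smooth on $I$, and
$$
\mathcal D_Gv=n\,(nv')'
$$
is the second derivative of $v$ with respect to $x=G'(y)$. Note that $\mathcal D_G\log G''=-nn''$ is smooth on $I$.

**Definition 2.2.** A function $k\in C^\infty(I)$ is *admissible at $G$* if there is $w\in C^\infty(I)$ such that, on $I$,
$$
w''\ge-\rho,\qquad \mathcal D_G(\log G''+w-k)<\Lambda. \tag{2.1}
$$
A continuous, piecewise smooth path $G_t$ is admissible if $\partial_tG_t$ is admissible at $G_t$ on each closed piece. A profile is *stationary* if $0$ is admissible at it.

Adding a small multiple of $y^2$ to $w$, we may assume $w''>-\rho$. Admissibility is an open condition on $(G,k)$ in $C^4\times C^2$. It is convex in $k$, and it persists when a convex function is added to $k$.

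**Lemma 2.3.** (i) *The function $k$ is admissible at $G$ if $\min k''$ is large enough, uniformly over compact smooth families of profiles.*

(ii) *For every $c\ge0$, the profile $\psi+cLy^2/2$ is stationary.*

*Proof.* (i) Put $V_0=2\log\cosh(G'/L)$. Then $\mathcal D_GV_0\le2/L^2<\Lambda$. By the addition formula for $\cosh$, the function $V_0+\log(1-y^2)$ is smooth on $I$, and hence so is $V_0-\log G''$. Take $w=k+V_0-\log G''$.

(ii) Take $w=0$. With $q=1-y^2$,
$$
-L^2nn''=\frac{2q}{(1+cq)^3}+\frac{8cq\,y^2}{(1+cq)^4}\le2q+2y^2=2. \tag{2.2}
$$
This gives (2.1). $\square$

We next add a variable. Let $\mathcal S$ consist of the $F\in C^\infty(I\times\mathbb R)$ with $F_{yz}=F_{zzz}=0$ for $|z|\ge R$, for some $R$. In a smooth family, $R$ is required to be common to all members. A *planar potential* is a function $g$ with
$$
g-\psi\in\mathcal S,\qquad g_{yy}>0,\qquad g_{zz}<0\ \text{ on }I\times\mathbb R.
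$$
Then $(y,z)\mapsto(y,\zeta)=(y,-g_z)$ is a diffeomorphism of $I\times\mathbb R$, and composition with it or its inverse preserves $\mathcal S$. The operator $\mathcal D_g$ acts in $y$ at fixed $z$.

**Definition 2.4.** A function $k\in\mathcal S$ is *admissible at $g$*, with *multiplier* $W\in\mathcal S$, if on $I\times\mathbb R$ we have $D^2W+\operatorname{diag}(\rho,0)>0$ and $\mathcal D_gV<\Lambda$, where
$$
V=\log g_{yy}-\log(-g_{zz})+W(y,-g_z)-k. \tag{2.3}
$$
A planar potential is *attainable* if it is the endpoint of a continuous, piecewise smooth admissible path starting from some $G(y)-\sigma z^2/2$, with $G$ stationary and $\sigma>0$.

A profile $G$ is *reachable* if for every $\delta>0$ there is an attainable $g$ with $g_{yy}(\cdot,0)\le G''+\delta$.

The two inequalities in this definition do not depend on the second variable near $\pm\infty$, so they hold with a uniform margin. The dilation $g(y,z)\mapsto g(y,cz)$, $c>0$, preserves attainability. Stationary profiles are reachable. If $G$ is reachable and $\tilde G''\ge G''$, then $\tilde G$ is reachable.

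The next lemma is proved in the Appendix.

**Lemma 2.5.** *Let $g$ be attainable and $\delta>0$. There are $S>0$, a smooth family of planar potentials $g^s$ and a smooth family $W^s\in\mathcal S$, $|s|\le S$, such that:*

(i) *$s\,\partial_sg^s$ is admissible at $g^s$ with multiplier $W^s$;*

(ii) *$\partial_s\partial_zg^s$ and $\partial_s\partial_\zeta W^s$ vanish outside a compact set;*

(iii) *$g^S_{yy}(\cdot,0)\le g_{yy}(\cdot,0)+\delta$.*

We can now relate reachable profiles to Brenier maps.

**Theorem 2.6.** *Let $G$ be reachable and $d\ge3$. If $r>4\rho$, or if $r=\rho=0$, then*
$$
\mathcal L_d(r)\ge\frac1{2\sqrt\Lambda\,G''(0)}.
$$

*Proof.* Fix $M_0<1/G''(0)$, and choose families as in Lemma 2.5 with $1/g^S_{yy}(0,0)>M_0$. We proceed in four steps.

*Step 1.* For large $M$, let $F'(s)=M\operatorname{artanh}(s/S)$. Up to a constant, the Legendre transform of $F$ is $F^*(\eta)=MS\log\cosh(\eta/M)$, with derivative $\hat s(\eta)=S\tanh(\eta/M)$. Define
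$$
\tilde g(y,z,s)=g^s(y,z)-F(s),\qquad \Phi(x,z,s)=\sup_y\,[xy-\tilde g(y,z,s)].
$$
By (ii), $\partial_sg^s$ and its derivatives are bounded. Since $F''\ge M/S$, the matrix $-D^2_{z,s}\tilde g$ is positive definite for large $M$. For fixed $y$, the map $-\nabla_{z,s}\tilde g$ is proper, hence a diffeomorphism of $\mathbb R\times(-S,S)$ onto $\mathbb R^2$.

Thus $\Phi$ is smooth and convex on $\mathbb R^2\times(-S,S)$, and $\nabla\Phi$ is a diffeomorphism onto $(-1,1)\times\mathbb R^2$. At $x=\tilde g_y$ we have
$$
\nabla\Phi=(y,-\tilde g_z,-\tilde g_s),\qquad \Phi_{xx}=\frac1{\tilde g_{yy}},\qquad \det D^2\Phi=\frac{\det(-D^2_{z,s}\tilde g)}{\tilde g_{yy}}. \tag{2.4}
$$
In particular, $\Phi_{xx}>M_0$ somewhere.

*Step 2.* Put $\tilde W(y,\zeta,\eta)=W^{\hat s(\eta)}(y,\zeta)+F^*(\eta)$. We have $0<\hat s'\le S/M$ and $|\hat s''|\le2\hat s'/M$. In the Hessian of $\tilde W+\rho y^2/2$, the $(y,\zeta)$ block is uniformly positive definite. By (ii), the mixed entries are $O(\hat s')$ and the last entry is $\hat s'(1+O(1/M))$. The Schur complement is therefore $\hat s'(1+O(1/M))$. So $\tilde W+\rho y^2/2$ is convex for large $M$. Also, $e^{-\tilde W}$ is integrable.

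*Step 3.* Put $\tilde V=\tilde W(\nabla\Phi)-\log\det D^2\Phi$, so that $\nabla\Phi$ sends $e^{-\tilde V}$ to $e^{-\tilde W}$. Here $\eta=F'(s)-\partial_sg^s$. The addition formula for $\tanh$ and (ii) give
$$
\hat s(\eta)=s+O(1/M),
$$
$$
F^*(\eta)-F^*(F'(s))=-\partial_sg^s\int_0^1\hat s\big(F'(s)-u\,\partial_sg^s\big)du=-s\,\partial_sg^s+O(1/M),
$$
$$
\log\det(-D^2_{z,s}\tilde g)=\log(-g^s_{zz})+\log F''(s)+O(1/M).
$$
These estimates hold in $C^2(I)$, uniformly in $(z,s)$. By (2.4), $\tilde V$ is the function (2.3) associated with $g^s$, $s\,\partial_sg^s$ and $W^s$, plus a function of $s$, plus $O(1/M)$. The coefficients of $\mathcal D_{g^s}$ are bounded, so (i) gives $\tilde V_{xx}<\Lambda$ for large $M$. Moreover, $\tilde V=2|x|/L+O(1)$ locally uniformly in $x'=(z,s)$.

*Step 4.* We now pass to data satisfying (1.1). For a compact rectangle $Z\subset\mathbb R\times(-S,S)$, let
$$
V_{Z,N}(x,x')=\min_{x''\in Z}\big[\tilde V(x,x'')+N|x'-x''|^2\big].
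$$
This function is finite on $\mathbb R^3$, and $V_{Z,N}-\Lambda x^2/2-N|x'|^2$ is concave. The density $e^{-V_{Z,N}}$ has all moments, and it decreases to $e^{-\tilde V}1_Z(x')$ as $N\to\infty$.

Hence there are probability measures $\mu_j\propto e^{-V_{Z_j,N_j}}$ converging in total variation to $\mu\propto e^{-\tilde V}$. Let $\nu_j$ be the normalized restriction of $e^{-\tilde W}$ to $I\times[-j,j]^2$, and let $\nabla\Phi_j$ be the Brenier map from $\mu_j$ to $\nu_j$.

Weak limits of cyclically monotone plans are cyclically monotone. Such a plan is unique when its first marginal is absolutely continuous [13]. Therefore $(\mathrm{id},\nabla\Phi_j)_\#\mu$ converges weakly to $(\mathrm{id},\nabla\Phi)_\#\mu$. It follows that $\nabla\Phi_j\to\nabla\Phi$ in $\mu$-probability, and almost everywhere along a subsequence. By Step 1 and Fubini's theorem, for some $j$ the function $\partial_x\Phi_j$ is not $M_0$-Lipschitz in $x$.

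Finally, replace $\Phi_j(x,x')$ by $\Phi_j(x,cx')$ with $c>0$ small. The new source potential $V_{Z_j,N_j}(x,cx')$ has Hessian at most $\Lambda$. The new target satisfies (1.1) on $I\times[-cj,cj]^2$, whose diameter tends to $2$ as $c\to0$. The new map is still not $M_0$-Lipschitz. This proves the theorem for $d=3$. For $d>3$, take the product with the map from $N(0,\Lambda^{-1}\mathrm{Id})$ to the uniform measure on a small cube. $\square$

## 3. A heuristic account of the rate

This section is only a guide and is not used in the proofs. Write $m=G''$, and let $X$ be the $x$-derivative of the function in parentheses in (2.1). An admissible path then satisfies
$$
m_t+(Xm)'\ge(\log m)''-\rho,\qquad X'<\Lambda m. \tag{3.1}
$$
We want to make $m$ small. Where $m$ is very small, the drift $X$ can translate or compress the profile, but it can hardly stretch it.

Consider $m\approx A\,e^{-\rho(b^2-y^2)/2}$ on $(-b,b)$, with $m$ very large outside. The logarithmic slope at the two walls is $\rho b$. Moving both walls inward by $\delta$ reduces $A$ by the factor $e^{-\rho b\delta}$. Integrating from $b=1$ to $b=0$ gives $e^{-\rho/2}$, which is the rate $1/8$ for $D=2$.

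Now take two copies of the profile and translate them by $\delta$ in opposite directions. Tilt them so that each is the larger one on the side towards which it has moved, and take their maximum. The walls again move inward by $\delta$, but each half of the profile has also moved outward by $\delta$. The corner created in the middle is small enough to be removed by the term $-\rho$ in (3.1). So $A$ is reduced by $e^{-2\rho b\delta}$, and the total becomes $e^{-\rho}$.

## 4. The branching principle

We need two kinds of admissible paths of planar potentials. In the first, the slices $z=\text{const}$ evolve independently.

**Lemma 4.1.** *Let $H(t,y,z)$, $0\le t\le T$, be a smooth family of profiles with $H_z=0$ for $|z|\ge R$. Suppose $t\mapsto H(t,\cdot,z)$ is admissible for each $z$. Then $H-\sigma z^2/2$ is an admissible path of planar potentials for all large $\sigma$.*

*Proof.* By openness, convexity and a partition of unity, we can choose $w(t,y,z)$ in (2.1) smoothly, with $w_{yy}>-\rho$ and with $w_z=0$ for large $|z|$. Put
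$$
W(y,\zeta)=w(t,y,\zeta/\sigma)+C(\zeta/\sigma)^2.
$$
For large $C$, independent of $\sigma$, we have $D^2W+\operatorname{diag}(\rho,0)>0$. Since $\zeta/\sigma=z-H_z/\sigma$, the function (2.3) equals
$$
\log H_{yy}+w(t,y,z)-H_t+Cz^2-\log\sigma,
$$
up to an error which is supported in $|z|\le R$ and is $O(1/\sigma)$ in $C^2$. The claim follows from (2.1). $\square$

The second kind lets us change the concavity in $z$ and merge the slices.

**Lemma 4.2.** *Let $g_t$ be a smooth path of planar potentials on a compact interval. Suppose that*
$$
\partial_tg=a\,g_z^2+\delta y^2+C(z),
$$
*where $a\ge0$, $\delta>0$ and $C\in\mathcal S$. Then the path is admissible when run at a sufficiently large speed $N$.*

*Proof.* Let $V_0=2\log\cosh(g_y/L)$ and $E=V_0-\log g_{yy}+\log(-g_{zz})$. As in Lemma 2.3, $E\in\mathcal S$. Let $z(y,\zeta)$ be the inverse of $\zeta=-g_z$. For a function $c(z)$ to be chosen, put
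$$
W(y,\zeta)=N(a\zeta^2+\delta y^2)+(E+c)\big(y,z(y,\zeta)\big).
$$
With $k=N\partial_tg$, the function (2.3) is $V_0+c-NC$. Hence $\mathcal D_gV\le2/L^2<\Lambda$.

Written as a quadratic form in $(dy,dz)$, the Hessian of the last term of $W$ is $D^2(E+c)+(E_z+c')B$. Here $B$ represents the Hessian of $z(y,\zeta)$; it is bounded and vanishes for $|z|\ge R$. Choose $c\in\mathcal S$ with $c''\ge C_1(1+|c'|)$ on $[-R,R]$ and $c''\ge C_1$ elsewhere, where $C_1$ is large. The form then has bounded coefficients, and the coefficient of $dz^2$ is at least $1$. Adding $2N\delta\,dy^2$ makes it positive definite for large $N$. $\square$

The main result of this section combines the two lemmas.

**Theorem 4.3 (Branching principle).** *Let $G$ be reachable and $J$ a compact interval. Let $G_t^z$, $0\le t\le T$, $z\in J$, be admissible paths with $G_0^z=G$, jointly smooth except for finitely many common break times. Let $P\in C^\infty(J)$. Assume that, for each $y\in I$, the function*
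$$
z\mapsto(G_T^z-\psi)(y)-P(z)
$$
*has negative second derivative and a critical point in the interior of $J$. Then*
$$
G^*=\max_{z\in J}\,[G_T^z-P(z)]
$$
*is a reachable profile. In particular, the endpoint of an admissible path starting from $G$ is reachable.*

*Proof.* The implicit function theorem shows that $G^*$ is a profile. The last assertion is the case of a family independent of $z$. We may take $J=[-1,1]$. Let $J'\subset(-1,1)$ be a compact interval containing all the maximizers in its interior. Choose a smooth map $\iota:\mathbb R\to J$ which is the identity on $J'$.

*Step 1.* Fix $\delta>0$ so small that the paths $\bar G^z_t=G_t^{\iota(z)}+3\delta y^2$ are admissible. By reachability and a dilation in $z$, there is an attainable $g$ with
$$
g_{yy}<G''+2\delta\qquad\text{for }|z|\le T+3.
$$
By Lemma 2.3(ii), there is a stationary profile $G^\sharp$ whose second derivative exceeds $g_{yy}+2\delta+1$ and all the $(\bar G_t^z)''+1$.

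Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $\chi'>0$ on $(0,1)$. For $N\ge1$, put
$$
\theta=\chi\big(N(|z|+t-T-2)\big),\qquad H=(1-\theta)\bar G_t^z+\theta G^\sharp.
$$
Then
$$
H_t=(1-\theta)\,\partial_t\bar G^z_t+\theta_t\,(G^\sharp-\bar G^z_t),
$$
and the last term is convex in $y$. By openness there is $\theta_0>0$, independent of $N$, such that $H_t$ is admissible at $H$ when $\theta\le\theta_0$ or $\theta\ge1-\theta_0$. For the other values, $\theta_t\ge cN$ with $c>0$, and Lemma 2.3(i) applies. So all slices of $H$ are admissible paths when $N$ is large.

*Step 2.* Put $H^0(y,z)=g(y,z)-g(0,z)+\delta y^2$. Then $H^0_z=0$ for large $|z|$, and $H_{yy}(0,\cdot,\cdot)-H^0_{yy}$ has a positive lower bound. By Lemma 2.3(i), the segment from $H^0$ to $H(0,\cdot,\cdot)$ is admissible in every slice when run fast enough.

Take $\sigma$ large. Lemma 4.2 with $a=0$ leads from $g$ to $H^0-\sigma z^2/2$. Lemma 4.1, applied to the segment and then to the pieces of $H$, leads on to $H(T,\cdot,\cdot)-\sigma z^2/2$.

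Extend $P|_{J'}$ to a function $\tilde P(z)$ in $\mathcal S$ with $\tilde P''>H_{zz}(T,\cdot,\cdot)$ everywhere. Another use of Lemma 4.2 shows that
$$
g^1=H(T,\cdot,\cdot)+\delta y^2-\tilde P(z)
$$
is attainable. On $J'$ we have $g^1=G_T^z-P+4\delta y^2$. By concavity, $\max_zg^1=G^*+4\delta y^2$.

*Step 3.* Let $\Psi(y,\zeta)=\max_z[g^1(y,z)+z\zeta]$. Then $\Psi-\psi\in\mathcal S$ and $D^2\Psi>0$. For $0\le t\le\Sigma$, put
$$
g_t(y,z)=\min_\zeta\big[\Psi(y,\zeta)+t\zeta^2-z\zeta\big]+t\delta y^2/\Sigma.
$$
These are planar potentials, $g_0=g^1$, and $\partial_tg=g_z^2+\delta y^2/\Sigma$. By Lemma 4.2, $g_\Sigma$ is attainable.

At the minimizing $\zeta$ we have $\partial_{yy}g_\Sigma\le\Psi_{yy}(y,\zeta)+2\delta$. For $z=0$, this $\zeta$ tends to $0$ uniformly in $y$ as $\Sigma\to\infty$. Since $\Psi(\cdot,0)=G^*+4\delta y^2$, we get
$$
\partial_{yy}g_\Sigma(\cdot,0)\le(G^*)''+11\delta
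$$
for large $\Sigma$. As $\delta$ is arbitrarily small, $G^*$ is reachable. $\square$

Branching on many short intervals gives a criterion in the form of a differential inequality.

**Corollary 4.4.** *Let $G_t$, $0\le t\le T$, be a smooth path of profiles with $G_0$ reachable. Let $k_t$ and $\kappa_t$ be smooth families in $C^\infty(I)$, and let $h$ be smooth and convex with $|h'|\le1$. Assume that $k_t\pm\kappa_t$ are admissible at $G_t$, and that*
$$
\big(\partial_tG_t-k_t-h(\kappa_t)\big)''>0\qquad\text{on }[0,T]\times I. \tag{4.1}
$$
*Then $G_T$ is reachable.*

*Proof.* Replacing $h(s)$ by $(1-\delta)h(s)+\delta\sqrt{1+s^2}$ with $\delta$ small, we may assume $h''>0$ and $|h'|<1$. Let $J\subset h'(\mathbb R)$ be a compact interval containing all the values $h'(\kappa_t(y))$ in its interior.

For small $\Delta$, uniformly in $t$, the paths
$$
s\mapsto G_t+s(k_t+z\kappa_t),\qquad 0\le s\le\Delta,\quad z\in J,
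$$
are admissible. Suppose $G_t$ is reachable. Theorem 4.3, with $P$ equal to $\Delta$ times the Legendre transform of $h$, shows that $G_t+\Delta(k_t+h(\kappa_t))$ is reachable. By (4.1), its second derivative is at most $G''_{t+\Delta}$ when $\Delta$ is small, again uniformly in $t$. So $G_{t+\Delta}$ is reachable, and finitely many steps lead to $T$. $\square$

## 5. A dominating path for large $\rho$

**Theorem 5.1.** *Let $\Lambda=1$, $L=2$ and $0<\varepsilon<1/10$. For all large $\rho$ there is a reachable profile with $G''(0)\le e^{-(1-6\varepsilon)\rho}$.*

*Proof.* Constants may depend on $\varepsilon$. We first take $\rho$ large, and then take a truncation level $K$ large depending on $\rho$.

*Step 1. The path.* Put $\lambda=(1-\varepsilon)\rho$, $\alpha=\rho^{3/4}$ and $b_0=1-\varepsilon$. For $\varepsilon\le b\le b_0$, let
$$
A=2\rho\exp\Big(-\frac{1-\varepsilon}{1+\varepsilon}\,\lambda\,(b_0^2-b^2)\Big),\qquad v=\frac{\rho^{3/2}}A.
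$$
Let $b(t)$ solve $\dot b=-(1+\varepsilon)v$ with $b(0)=b_0$, up to the time $T$ at which $b=\varepsilon$. Then $\dot A/A=-2(1-\varepsilon)\lambda bv$. For $|y|<b$, define
$$
\xi=\frac1{e^{\lambda(b^2-y^2)/2}-1}.
$$
Differentiation gives
$$
\begin{gathered}
\xi'=\lambda y\,\xi(1+\xi),\qquad \xi_t=(1+\varepsilon)\lambda bv\,\xi(1+\xi),\\
(\log\xi)''=\lambda(1+\xi)+\lambda^2y^2\xi(1+\xi).
\end{gathered}\tag{5.1}
$$

Let $\omega$ be smooth and nonincreasing, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Define $\Gamma$ by $\Gamma(s)=s$ for $s\le K$ and $s\Gamma'/\Gamma=\omega(s/K)$. Then $\Gamma$ equals a constant $K_1\in[K,2K]$ for $s\ge2K$, and $\Gamma(s)\ge s/2$ for $s\le2K$. Set $\bar m=\Gamma(A\xi)$ for $|y|<b$ and $\bar m=K_1$ otherwise. This function is smooth.

Fix two smooth even cutoffs with values in $[0,1]$ and disjoint supports. The first, $\chi_0$, equals $1$ on $[-b_0,b_0]$ and is nonincreasing in $|y|$. The second, $\chi_1$, equals $1$ near $\pm1$. Let $G_t$ be the even profile with
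$$
G_t(0)=0,\qquad G_t''=\bar m+\chi_1\psi''.
$$

*Step 2. The initial profile.* Let
$$
F(y)=\int_0^ye^{\lambda s^2/2}ds\Big/\int_0^1e^{\lambda s^2/2}ds,
$$
and let $\hat G$ be a profile with $\hat G'=L\operatorname{artanh}F$. For $w=-\lambda y^2/2$, the function $\log\hat G''+w$ equals $2\log\cosh(\hat G'/L)$ up to a constant. So $\hat G$ is stationary.

For $y\ge0$, the inequality $\int_y^1e^{\lambda s^2/2}ds\ge\int_y^1se^{\lambda s^2/2}ds$ gives
$$
\hat G''\le\frac{2F'}{1-F}\le\frac{2\lambda}{e^{\lambda(1-y^2)/2}-1}.
$$
At $t=0$ this is at most $A\xi$ on $[0,b_0)$. Also, $\hat G''-\chi_1\psi''\le K$ for large $K$. Hence $G_0''\ge\hat G''$, and $G_0$ is reachable.

*Step 3. The two branches.* Put
$$
p(y)=\int_0^y\chi_0\bar m,\qquad \kappa=\alpha y-vp,\qquad k=\log\frac{\bar m}{K_1}-\frac{\rho y^2}2.
$$
For the velocity $k\pm\kappa$, choose $w=-\rho y^2/2\pm\alpha y$. Then
$$
\log G_t''+w-(k\pm\kappa)=\log(K_1+\chi_1\psi'')\pm vp.
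$$
We have $\mathcal D_{G_t}p=\chi_0'/K_1$. The image of the logarithm under $\mathcal D_{G_t}$ is at most $1/2$ near $\pm1$, by (2.2), and tends uniformly to $0$ elsewhere as $K\to\infty$. So $k\pm\kappa$ are admissible for large $K$.

Let $\beta$ be smooth, odd and nondecreasing, with $\beta=1$ on $[\varepsilon/2,\infty)$. Define $h$ by $h'(s)=\beta(s/\alpha)$. The left side of (4.1) is
$$
\mathcal E=\bar m_t-(\log\bar m)''+\rho+v\beta\,(\chi_0\bar m)'-\beta'\,\frac{(\alpha-v\chi_0\bar m)^2}\alpha, \tag{5.2}
$$
where $\beta$ and $\beta'$ are evaluated at $y-vp/\alpha$.

*Step 4. Positivity of $\mathcal E$.* By symmetry we take $y\ge0$. Since $(\log(1+\xi))'=\lambda y\xi\le\lambda\xi$, at the point where $A\xi=K$ we have
$$
\frac{vp}\alpha\ge\frac{\rho^{3/4}}\lambda\log\frac{1+K/A}{1+\xi(t,0)}\ge2
$$
for large $K$. From that point on, $\beta=-1$ and $\beta'=0$. There are three cases.

*Case 1: $y\ge b$ or $A\xi\ge2K$.* Here $\mathcal E=\rho-vK_1\chi_0'\ge\rho$.

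*Case 2: $K\le A\xi\le2K$.* Here $\xi\ge K/(2\rho)\ge4/\varepsilon$. Write $\omega=\omega(A\xi/K)$. As $\omega'\le0$, (5.1) gives $(\log\bar m)''\le2\omega\lambda^2\xi(1+\xi)$. On the other hand,
$$
\bar m_t-v\bar m'\ge\omega\,\bar m\,v\lambda b\,[\varepsilon(1+\xi)-2]\ge\tfrac14\,\omega\,\varepsilon^2\rho^{3/2}\lambda\,\xi(1+\xi).
$$
So $\mathcal E\ge\rho$ for large $\rho$.

*Case 3: $A\xi\le K$.* Here $\bar m=A\xi$ and $v\bar m=\rho^{3/2}\xi$. The last term of (5.2) is at most $C(\rho^{3/4}+\rho^{9/4}\xi^2)$ in absolute value. Using (5.1) and $\rho-\lambda=\varepsilon\rho$, we obtain
$$
\mathcal E\ge\rho^{3/2}\lambda\,\xi B+\tfrac12\varepsilon\rho-C\rho^{9/4}\xi(1+\xi), \tag{5.3}
$$
where
$$
B=(1+\xi)\big[(1+\varepsilon)b+\beta y\big]-2(1-\varepsilon)b.
$$
If $\xi\le\rho^{-2}$, then $B\ge-2$, and the negative terms in (5.3) are $O(\rho^{1/2})$. So $\mathcal E>0$. If $\xi>\rho^{-2}$, it suffices to show that
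$$
B\ge\tfrac12\varepsilon^2(1+\xi), \tag{5.4}
$$
because $\rho^{3/2}\lambda$ is of order $\rho^{5/2}$.

For $\xi\ge4/\varepsilon$, (5.4) follows from $B\ge b[\varepsilon(1+\xi)-2]$. Suppose finally that $\rho^{-2}<\xi<4/\varepsilon$. The set in $[0,b)$ where $\xi>\rho^{-2}$ is an interval ending at $b$, of length $O(\rho^{-1}\log\rho)$. Hence $y\ge(1-\varepsilon)b$, and
$$
\frac{vp}\alpha=\rho^{3/4}\int_0^y\xi=O(\rho^{-1/4}\log\rho).
$$
It follows that $\beta=1$ and $B\ge2\varepsilon b(1+\xi)$. This proves (5.4).

*Step 5. Conclusion.* By Corollary 4.4, $G_T$ is reachable. For large $\rho$ we have $\xi(T,0)\le1$, and therefore
$$
G_T''(0)\le2\rho\exp\Big(-\frac{(1-\varepsilon)^2(1-2\varepsilon)}{1+\varepsilon}\,\rho\Big)\le e^{-(1-6\varepsilon)\rho}.\qquad\square
$$

## 6. The log-concave case

We now take $\rho=0$ and perturb the one-dimensional extremal map. This map sends $N(0,1)$ to the uniform measure on $I$, and its derivative is $\gamma(x)=\sqrt{2/\pi}\,e^{-x^2/2}$.

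It is convenient to use the Legendre transform $f$ of $G$, and to write $u=f''$. With $w=0$, condition (2.1) for a path becomes
$$
\sup_x\,\big[u_t-(\log u)''\big]<\Lambda. \tag{6.1}
$$
Substituting $u=\gamma(1+\varepsilon q)$ leads to the linear equation $q_t=\mathcal Aq$, where $\mathcal Aq=q''/\gamma$.

Let $e_0=1$ and $e_1=x$, and define $e_{j+2}$ by $\mathcal Ae_{j+2}=e_j$ and $e_{j+2}(0)=e_{j+2}'(0)=0$. Each $e_j$ has the parity of $j$, has a bounded derivative, and vanishes at $0$ to order exactly $j$. For $j\ge1$ and $x\ge0$, we have $e_j\ge c_j\min(x^j,x)$ with $c_j>0$.

For $\lambda>0$, the function $p_\lambda=\sum_j\lambda^je_{2j+1}$ solves $\mathcal Ap=\lambda p$ with $p(0)=0$ and $p'(0)=1$. By Gronwall's inequality, $p'_\lambda$ is bounded. Its limit $a(\lambda)=p'_\lambda(\infty)$ is a power series with positive coefficients, so it is not a polynomial.

**Lemma 6.1.** *There is a finite sum $\varphi=\sum_ic_i\,(p_{\lambda_i}-a(\lambda_i)x)$, $\lambda_i>0$, with the following property. Put $q_*=-\mathcal A(\varphi^2/2)$. There are $\tau,\delta_0>0$ and a smooth solution $q$ of $q_t=\mathcal Aq$ on $[0,\tau]\times\mathbb R$, with $q'$ bounded, such that*
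$$
q(0,\cdot)\le q_*-\delta_0,\qquad q(\tau,0)>0,\qquad \int\chi\gamma\,q(t,\cdot)\le-1
$$
*for all $t\in[0,\tau]$ and all $\chi$ with $1_I\le\chi\le1$.*

*Proof.* Any such sum is odd and satisfies $|\varphi''|\le C|x|\gamma$ and $|\varphi'|\le C\gamma$. Hence $\varphi$ and $q_*'$ are bounded.

Let $Z$ be a centered normal variable with variance $s^2=2/\gamma(0)$. There is an odd polynomial $Q$, of degree $2N+1$ say, with
$$
\mathbb E\,(Q^2)''(Z)=s^{-4}\,\mathbb E\big[Q^2(Z)(Z^2-s^2)\big]<0. \tag{6.2}
$$
Indeed, the right side is negative for a nonzero odd function supported in $(-s,s)$, and polynomials are dense in $L^2((1+x^2)e^{-x^2/2s^2}dx)$.

The coefficients of $\varphi$ on $e_1$ and on $e_{2j+1}$, $j\ge1$, are $\sum c_i(1-a(\lambda_i))$ and $\sum c_i\lambda_i^j$. The functions $1-a(\lambda),\lambda,\dots,\lambda^N$ are linearly independent. So we can fix $\lambda_0,\dots,\lambda_N$ for which the Taylor polynomial of order $2N+1$ of $\varphi$ at $0$ can be any odd polynomial of at most that degree.

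For $0<\tau\le1$, choose this polynomial to be $\tau^{N+1/2}Q(x/\sqrt\tau)$. The $c_i$ stay bounded, and
$$
\tau^{-N-1/2}\varphi(\sqrt\tau\,x)\to Q(x)\qquad\text{in }C^\infty_{\rm loc}\text{ as }\tau\to0. \tag{6.3}
$$

Let $a_j=(\mathcal A^jq_*)(0)$. The even function $q_*-\sum_{j\le2N}a_je_{2j}$ is $O(x^{4N+2})$ at $0$ and grows at most linearly. It is therefore bounded in absolute value by a multiple of $e_{4N+2}$, uniformly in $\tau$.

The functions $H_j=\sum_{i\le j}t^ie_{2j-2i}/i!$ solve $H_t=\mathcal AH$. Put
$$
q=\sum_{j\le2N}a_jH_j-C_0H_{2N+1}-\delta_0.
$$
Since $H_{2N+1}\ge e_{4N+2}$, the first and third inequalities hold for a large $C_0$ independent of $\tau$. By (6.3),
$$
\begin{aligned}
\sum_{j\le2N}\frac{a_j\tau^j}{j!}
&=-\tau^{2N}\Big[\sum_{j\le2N}\frac{(Q^2)^{(2j+2)}(0)}{2\,\gamma(0)^{j+1}j!}+o(1)\Big]\\
&=-\tau^{2N}\Big[\frac{\mathbb E\,(Q^2)''(Z)}{2\gamma(0)}+o(1)\Big].
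\end{aligned}
$$
Also $H_{2N+1}(\tau,0)=O(\tau^{2N+1})$. By (6.2), $q(\tau,0)>0$ if first $\tau$ and then $\delta_0$ are small. $\square$

A single branching turns this linear gain into a reachable profile.

**Theorem 6.2.** *Let $\rho=0$. For suitable $\Lambda$ and $L$ there is a reachable profile with $2\sqrt\Lambda\,G''(0)<\sqrt{2\pi}$.*

*Proof.* Take $\varphi$, $q$ and $\tau$ from Lemma 6.1, and put $\delta=q(\tau,0)/4$. Let $\chi(x)=\chi_0(x/R)$, where $\chi_0$ is smooth and even and $1_I\le\chi_0\le1_{[-2,2]}$. We choose $R$ large, then $\varepsilon$ small, and then $L$ large. We set $\Lambda=1+2\delta\varepsilon$.

*Step 1. Admissible perturbations.* For a smooth $\tilde q$ supported in $[-2R,2R]$ with $\int\gamma\tilde q\le0$, define
$$
u[\tilde q]=\gamma\,(1-\varepsilon^2+\varepsilon\tilde q)+\frac\vartheta L\operatorname{sech}^2\frac xL,\qquad \vartheta=\varepsilon^2-\frac\varepsilon2\int\gamma\tilde q>0.
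$$
This function has integral $2$. Let $f[\tilde q]$ satisfy $f''=u[\tilde q]$, $f'(\pm\infty)=\pm1$ and $f(0)=0$. Near $\pm\infty$, $1-|f'|$ is a smooth function of $e^{-2|x|/L}$ with a simple zero. Hence the Legendre transform $G[\tilde q]$ is a profile, and it depends smoothly on parameters.

Consider a compact family of piecewise smooth paths of such functions, satisfying
$$
\gamma\,\tilde q_t\le\tilde q''+\delta. \tag{6.4}
$$
We claim that the paths $G[\tilde q]$ are admissible for small $\varepsilon$ and large $L$.

On $[-2R,2R]$, the expression in (6.1) converges uniformly, as $L\to\infty$, to
$$
1+\varepsilon(\gamma\tilde q_t-\tilde q'')+O(\varepsilon^2)\le1+\delta\varepsilon+O(\varepsilon^2).
$$
Outside this interval, $u_t=O(1/L)$. There $e^{x^2/2}u$ is a sum of two log-convex functions, so $(\log u)''\ge-1$. This proves the claim. In particular, $G[0]$ is stationary.

*Step 2. Branching.* Let $\omega(t)$ increase smoothly from $0$ to $1$ on $[-t_0-1,-t_0]$, with $\omega'\le2$, and equal $1$ afterwards. For $-t_0-1\le t\le0$ and $|z|\le\sup|\varphi|+2$, put
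$$
\tilde q^z=z\,\omega(t)\,\chi\sum_ic_i\lambda_ie^{\lambda_it}p_{\lambda_i}.
$$
These functions are odd, so $\int\gamma\tilde q^z=0$. The sum solves $q_t=\mathcal Aq$ and has a bounded $x$-derivative. The two cutoffs therefore produce errors $O(1/R)$ and $O(e^{-t_0\min\lambda_i})$ in (6.4). So (6.4) holds for large $R$ and $t_0$.

At $t=0$ we have $f[\tilde q^z]=f[0]+\varepsilon z\varphi_R$. Here $\varphi_R$ is odd, $\varphi_R''=\chi\varphi''$, and $\varphi_R'$ is supported in $[-2R,2R]$. Moreover,
$$
|\varphi_R'-\varphi'|\le C\min(\gamma,\gamma(R)),\qquad |\varphi_R-\varphi|\le CR\,\gamma(R). \tag{6.5}
$$
The corresponding profiles $G^z$ satisfy, at $x=(G^z)'(y)$,
$$
\partial_zG^z=-\varepsilon\varphi_R,\qquad \partial_z^2G^z=\varepsilon^2(\varphi_R')^2/u=O(\varepsilon^2).
$$
Thus Theorem 4.3 applies with $P=\varepsilon z^2/2$. The resulting reachable profile is the Legendre transform of
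$$
\min_z\big[f[0]+\varepsilon z\varphi_R+\varepsilon z^2/2\big]=f[0]-\varepsilon\varphi_R^2/2=f[\chi q_*+\Delta_R],
$$
where
$$
\Delta_R=-\frac{(\varphi_R')^2-\chi(\varphi')^2}\gamma-\chi\,(\varphi_R-\varphi)\,\mathcal A\varphi.
$$
Note that $\int\gamma(\chi q_*+\Delta_R)=0$. By (6.5), the $C^2$ norm of $\Delta_R$ is at most a constant times $\gamma(R)$ times a power of $R$. So it tends to $0$.

*Step 3. The final evolution.* Join $q_*$ to $q(0,\cdot)$ by a segment. Since $q(0,\cdot)\le q_*-\delta_0$, the segment satisfies $\gamma q_t\le q''$ on $[-2R,2R]$ when run fast enough. Follow it by the solution $q$ of Lemma 6.1, and call the whole path $\hat q$. Then $|\hat q|\le C(1+|x|)$ and $|\hat q'|\le C$, with $C$ independent of $R$.

Put $\tilde q=\chi\hat q+\Delta_R$. For large $R$,
$$
\gamma\tilde q_t-\tilde q''\le-2\chi'\hat q'-\chi''\hat q-\Delta_R''\le\delta.
$$
The condition $\int\gamma\tilde q\le0$ holds on the second piece by Lemma 6.1, and on the segment by linearity. By Step 1 and Theorem 4.3, the final profile $G$ is reachable. It satisfies
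$$
\frac1{2\sqrt\Lambda\,G''(0)}\ge\frac{\gamma(0)}2\cdot\frac{1-\varepsilon^2+3\delta\varepsilon}{\sqrt{1+2\delta\varepsilon}}.
$$
Here we used that the final $u$ is even, so that $y=0$ corresponds to $x=0$. For small $\varepsilon$ the right side exceeds $\gamma(0)/2=1/\sqrt{2\pi}$. $\square$

## 7. Synthesis

### 7.1. The main result

**Theorem 7.1.** *Let $d\ge3$. Then:*

(i) $\displaystyle\lim_{r\to\infty}r^{-1}\log\mathcal L_d(r)=1/4$, *and the same holds for $\sup_d\mathcal L_d(r)$;*

(ii) $\mathcal L_d(0)>1/\sqrt{2\pi}$.

*Proof.* Apply Theorems 5.1 and 2.6 with $\rho=(r-1)/4$. For large $r$ this gives
$$
\mathcal L_d(r)\ge\tfrac12\,e^{(1-6\varepsilon)(r-1)/4}.
$$
Since $\varepsilon$ is arbitrary, the lower limit in (i) is at least $1/4$. The upper limit is at most $1/4$ by Gwóźdź's bound (1.3). Part (ii) follows from Theorems 6.2 and 2.6. $\square$

### 7.2. Comparison with the known results

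The table shows the optimal rates and constants for each class of sources.

| Class of sources | Rate in $\rho D^2$ | Constant for $\rho=0$ | Reference |
|---|---|---|---|
| Class (1.1), $d=1$ | $1/8$ | $1/\sqrt{2\pi}$ | [8] |
| Isotropic Gaussian, any $d$ | $1/8$ | $1/\sqrt{2\pi}$ | [8] |
| Log-concave, any $d$ | $1/8$ | in $[1/\sqrt{2\pi},\,0.463)$ | [8] |
| Class (1.1), $d\ge3$ | $1/4$ | in $(1/\sqrt{2\pi},\,0.463)$ | Theorem 7.1 and [8] |

In the notation of [8, Section 1.4], part (i) says that $c^*_{\rm sl}=1/4$. The directional constant $C_*^{\rm full}$ defined there bounds every $\mathcal L_d(0)$, so part (ii) gives $C_*^{\rm full}>1/\sqrt{2\pi}$.

**Remark 7.2.** Our construction uses two auxiliary variables and does not decide the case $d=2$. It gives no explicit size for the gap in Theorem 7.1(ii). Since our sources are not Gaussian, it also leaves open the Gaussian directional constant $C_*^G$ of [8].

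## Appendix

*Proof of Lemma 2.5.* Let $g_t$, $0\le t\le T$, be an admissible path ending at $g$. Admissibility with a fixed multiplier persists under perturbations of the potential and the velocity that are small in $C^4_{\rm loc}$ and keep the same $R$. This is because the inequalities do not depend on $z$ near $\pm\infty$.

We can therefore prolong the path slightly beyond $T$. We also extend it as a constant for $t\le0$. There the velocity $0$ is admissible, with multiplier $w(y)+\zeta^2$.

Mollify the path in $t$. Near a break time, the new velocity is close to a convex combination of the two one-sided velocities. All such combinations are admissible, with the corresponding combinations of multipliers. Elsewhere the new velocity is close to the old one. So a sufficiently fine mollification is admissible, and it changes $g_{yy}(\cdot,0)$ at time $T$ by at most $\delta$. A partition of unity in $t$ gives smooth multipliers $W_t$, constant for $t\le-2$.

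For large $|z|$ we have $g_t=G_t^\pm(y)-P_t^\pm(z)$. The corresponding $\zeta$ lies in the region where $W_t$ is a function of $y$ plus a function of $\zeta$. Farther out, replace $(P_t^\pm)'$ by
$$
(1-\chi)(P_t^\pm)'+\chi\,Cz.
$$
Here $\chi$ increases from $0$ to $1$ as a function of $|z|$, and $C$ is so large that $C|z|\ge|(P_t^\pm)'|$ in this region. The new $P_t^\pm$ have positive second derivatives, and their first derivatives are independent of $t$ near infinity. Then modify the $\zeta$-part of $W_t$ in the same way, for sufficiently large $|\zeta|$.

These changes alter (2.3) only by functions of $t$ and $z$, so they preserve admissibility. Finally, put $S=e^T$ and $(g^s,W^s)=(g_{\log s},W_{\log s})$ for $s>0$. This family is constant near $s=0$, and we extend it as a constant to $[-S,0]$. Since $s\,\partial_sg^s=\partial_tg_t$, properties (i)–(iii) follow. $\square$
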